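\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal perturbation and paving of $\ell_1$-copies]{Optimal perturbation and paving of $\ell_1$-copies in preduals of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peralta and Pfitzner proved that $n$ functionals on a JB$^*$-triple which span $\ell_1(n)$ up to some $\delta(n,\eps)>0$ can be made orthogonal with error $\eps$, and that infinite $\ell_1$-sequences have subsequences with similar properties. We show that the best $\delta(n,\eps)$ is of order $\min\{\eps^2,\eps/n\}$, and we replace subsequences by finite partitions. For all $0<r\le1$ and $k\ge2$, a sequence $(\varphi_i)$ spanning $\ell_1$ $r$-isomorphically in a JBW$^*$-predual splits into $k$ classes, each of which admits mutually orthogonal tripotents $e_i$ with $\varphi_i(e_i)\ge r-C(1-r)/\sqrt{k}$. The error has the optimal order in both $r$ and $k$. Every almost isometric $\ell_1$-sequence is the union of two asymptotically orthogonal ones.
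\end{abstract}

\maketitle

\section{Introduction}

Algebraic orthogonality of normal functionals on a JBW$^*$-triple is detected by the norm: it amounts to spanning $\ell_1$ isometrically \cite{FR87}. In $L^1[0,1]$ this fact is very robust. Say that a finite or infinite sequence $(\varphi_i)$ in the closed unit ball of a Banach space \emph{spans $\ell_1$ $r$-isomorphically} if
$$\Big\|\sum\alpha_i\varphi_i\Big\|\ge r\sum|\alpha_i|$$
for all finitely supported scalar sequences $(\alpha_i)$. Dor \cite{Dor} proved that such functions in $L^1[0,1]$ carry mass at least $r^2$ on pairwise disjoint sets. The number of functions plays no role, and none of them is discarded.

Noncommutative versions are due to Pfitzner \cite{Pf} for C$^*$-algebras and to Peralta and Pfitzner \cite{PP} for JB$^*$-triples. By \cite[Th.~3.6]{PP}, for all $n$ and $\eps>0$ there is $\delta>0$ with the following property. If $E$ is a JB$^*$-triple and $\varphi_1,\dots,\varphi_n\in E^*$ span $\ell_1(n)$ $(1-\delta)$-isomorphically, then there are mutually orthogonal norm-one elements $a_j\in E$ with
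\begin{equation}\label{eq:PP}
\varphi_j(a_j)>1-\eps,\qquad
\Big\|\varphi_j-\frac{\varphi_jP_2(r(a_j))}{\|\varphi_jP_2(r(a_j))\|}\Big\|<\eps\qquad(1\le j\le n).
\end{equation}
We denote by $\delta(n,\eps)$ the supremum of the admissible $\delta\in(0,1)$. The proof in \cite{PP} uses ultraproducts and gives no estimate for it. For infinite sequences, \cite[Th.~4.1]{PP} extracts an asymptotically orthogonal subsequence from every almost isometric $\ell_1$-sequence in a JBW$^*$-predual. For general $r$, \cite[Th.~4.2]{PP} provides a subsequence which takes values close to $r$, or larger, on mutually orthogonal elements. In neither case is the size of the subsequence controlled. We give versions of all three theorems which are optimal up to absolute constants.

Section~\ref{sec:finite} deals with finitely many functionals. Theorem~\ref{t:modulus} states that
$$c\min\{\eps^2,\eps/n\}\le\delta(n,\eps)\le4\min\{\eps^2,\eps/n\}\qquad(n\ge2,\ 0<\eps\le1/2).$$
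So, in contrast with Dor's theorem, the dependence on $n$ cannot be removed.

Section~\ref{sec:paving} shows that this dependence disappears once the functionals may be divided into two classes. Our main result, Theorem~\ref{t:paving}, covers every $r\in(0,1]$, every $k\ge2$ and every JBW$^*$-triple $W$. A sequence spanning $\ell_1$ $r$-isomorphically in $W_*$ can be partitioned into $k$ classes in such a way that there are tripotents $e_i$, mutually orthogonal within each class, with
$$\varphi_i(e_i)\ge r-C\,\frac{1-r}{\sqrt k}\qquad\text{for every }i.$$
Theorem~\ref{t:almost} splits a whole almost isometric sequence into two asymptotically orthogonal ones. In the non-normal case, Theorem~\ref{t:density} produces mutually orthogonal $a_m\in E$ with $\varphi_m(a_m)>r-\eps$ along a set of upper density at least $c\eps^2$. We make no attempt to optimize the absolute constants.

Apart from \cite{Pf,PP}, the closest work known to us is de la Salle's orthogonalization of positive operator valued measures \cite{dlS}, which bounds the total error in one state. We borrow from it the use of polar decompositions and extreme points in finite algebras, and of dilations in infinite ones. Here each functional needs its own error bound, and $r$ may be small. For this we also use a rounding argument of Lenstra, Shmoys and Tardos \cite{LST}, the paving of nonnegative matrices \cite{BHKW,BT}, and the operator quotient of Beigi and Tomamichel \cite{BeTo}. The selection of large, essentially disjoint subfamilies in $L^1$ goes back to \cite{JS}. Partitions of the outcomes of a quantum measurement are used, for a different purpose, in \cite{KO}.

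\section{Preliminaries}

Our notation for triples is that of \cite{PP}. In particular $P_l(e)$ and $W_l(e)$, $l=0,1,2$, are the Peirce projections and subspaces of a tripotent $e$, and $r(x)$ is the range tripotent of $x$. Tripotents may be zero and classes of a partition may be empty. All families are indexed by subsets of $\N$. A family $(\eta_i)$ in $[0,\eta]$ is called \emph{$\eta$-small} if it is finite or tends to $0$. For von Neumann algebras we refer to \cite{Tak}.

Let $W$ be a JBW$^*$-triple. For $\varphi\in W_*$ and $\|x\|\le1$ we put
$$D_\varphi(x)=\|\varphi\|-\re\varphi(x)\ge0.$$
We use the following facts from \cite{FR85}. The Peirce projections are contractive, $P_0(e)+\lambda P_1(e)+\lambda^2P_2(e)$ is an isometry for $|\lambda|=1$, and $\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\perp y$. A non-zero $\varphi\in W_*$ has a support tripotent $e=e(\varphi)$, with $\varphi=\varphi P_2(e)$, and for $\|x\|\le1$
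\begin{equation}\label{eq:face}
\varphi(x)=\|\varphi\|\iff x-e\in W_0(e).
\end{equation}
In this case $e=\{x,e,x\}$. So $e(\varphi)$ lies in every inner ideal on which $\varphi$ attains its norm. We set $e(0)=0$. Functionals are orthogonal if their support tripotents are.

For $\psi\ne0$ in $W_*$, the formula $\|x\|_\psi^2=\psi\{x,x,z\}/\|\psi\|$ defines a prehilbertian seminorm, independent of the norm-one element $z$ with $\psi(z)=\|\psi\|$ \cite{BF}. It is dominated by the norm and its square is additive on orthogonal elements. For a tripotent $u$ and $\|\psi\|\le1$ we have, by \cite[Lem.~2.1]{FP09} (see also \cite[Lem.~3.2]{PP}),
\begin{equation}\label{eq:21}
\|\psi-\psi P_0(u)\|\le21\|u\|_\psi .
\end{equation}

\medskip\noindent{\sc Almost normed functionals.}
The first lemma is an explicit form of \cite[Lem.~2.2]{BR}.

\begin{lemma}\label{l:gentle}
If $\varphi\in W_*$, $e$ is a tripotent and $x$ is in the unit ball of $W_2(e)$, then $\|\varphi-\varphi P_2(e)\|\le4(\|\varphi\|D_\varphi(x))^{1/2}$.
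\end{lemma}

\begin{proof}
Assume $\|\varphi\|=1$. Let $s\in W_2(e)$ be the support tripotent of $\varphi P_2(e)$. Then $\varphi P_2(e)=\varphi P_2(s)$, and $d=D_\varphi(s)\le\min\{1,D_\varphi(x)\}$. Clearly $\|\varphi P_0(s)\|\le d$.

Let $y\in W_1(s)$, $\|y\|\le1$, and $\Delta=L(y,s)-L(s,y)$. By polarization $i\Delta$ is hermitian, so $\exp(t\Delta)$ is an isometry for real $t$. We have $\Delta s=y/2$ and $\|\Delta^2s\|\le1$, whence $\|\exp(t\Delta)s-s-ty/2\|\le t^2/2$. Applying $\varphi$ gives $\re\varphi(y)\le2d/t+t$ for all $t>0$. Thus $\|\varphi P_1(s)\|\le2\sqrt{2d}$, and $d+2\sqrt{2d}\le4\sqrt d$.
\end{proof}

The next lemma allows us to return from $E^{**}$ to $E$.

\begin{lemma}\label{l:transfer}
Let $E$ be a JB$^*$-triple and let $e_1,\dots,e_n\in E^{**}$ be the support tripotents of mutually orthogonal norm-one functionals $\psi_j\in E^*$. Then $(e_1,\dots,e_n)$ is a weak$^*$ limit of $n$-tuples of mutually orthogonal norm-one elements of $E$.
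\end{lemma}

\begin{proof}
Fix a finite set $\Phi\subset E^*$ and run through its elements $\phi$. If $v$ is the sum of the support tripotents listed so far and $\phi P_0(v)\ne0$, append the normalization of $\phi P_0(v)$ to the list. We end with mutually orthogonal $\psi_1,\dots,\psi_m$, with supports $e_j$, such that $\Phi$ vanishes on $Z=\bigcap_jE_0^{**}(e_j)$.

Apply \eqref{eq:PP} to the $\psi_j$, let $\eps\to0$, and take a weak$^*$ cluster point $(x_j)$ of the resulting $m$-tuples. Then $\psi_j(x_j)=1$ and $\|\sum\epsilon_jx_j\|\le1$ for all signs $\epsilon_j$. Hence $\psi_j(x_l)=0$ for $j\ne l$. By \eqref{eq:face}, $\sum\epsilon_j(x_j-e_j)\in Z$ for all signs. So $x_j-e_j\in Z$, and $\phi(x_j)=\phi(e_j)$ for $\phi\in\Phi$.
\end{proof}

\medskip\noindent{\sc Representation of JBW$^*$-triples.}
By Horn and Neher \cite{Horn,HN} (see the summary in \cite[\S1]{HKP}), $W$ is an $\ell_\infty$-sum of triples of three kinds:
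\begin{itemize}
\item $pV$, where $p$ is a projection in a von Neumann algebra $V$;
\item $\{x\in V:\beta(x)=x\}$ or $\{x\in V:\beta(x)=-x\}$, where $\beta$ is a linear $*$-antiautomorphism of $V$ with $\beta^2=\mathrm{id}$;
\item $L^\infty(\mu,F)$, with predual $L^1(\mu,F_*)$, where $\mu$ is a probability and $F$ is a spin factor or an exceptional Cartan factor.
\end{itemize}
We write $W=R\oplus_\infty S$, where $S$ collects the summands of the third kind. Elements of $S$ and $S_*$ are regarded as functions on the disjoint union $(\Omega,\mu)$ of the measure spaces. Each $F$ has rank at most three. So its canonical Hilbert norm, for which minimal tripotents have norm one, satisfies $\|x\|\le\|x\|_2\le\sqrt3\|x\|$.

The other summand has the form
$$R=\{x\in PM\beta(P):\beta(x)=\sigma x\}.$$
Here $M$ is a von Neumann algebra, $\beta$ is as above, $P$ is a projection, and $\sigma$ is a central symmetry fixed by $\beta$. Indeed, for $pV$ take $M=V\oplus V^{\mathrm{op}}$, the flip $\beta$, $P=(p,1)$ and $\sigma=1$. We put $N=PMP$ and write $1$ for its unit. For $x\in R$ and $a\in N$ we have $ax\beta(a)\in R$ and $x^*x=\beta(xx^*)$. Orthogonal projections $p,p'\in N$ give orthogonal inner ideals $pR\beta(p)$ and $p'R\beta(p')$.

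We extend $\varphi\in R_*$ to $M$ by composing with the contractive projection $x\mapsto\frac12P(x+\sigma\beta(x))\beta(P)$. In a standard representation of $M$ we can write
\begin{equation}\label{eq:vectors}
\varphi(x)=\langle x\xi,\zeta\rangle,\qquad\|\xi\|^2=\|\zeta\|^2=\|\varphi\|.
\end{equation}
The support tripotent $u\in R$ of $\varphi$ satisfies $u\xi=\zeta$ and $u^*\zeta=\xi$. For $a,b\in N$ and $x\in R$,
\begin{equation}\label{eq:symmetric}
\varphi(ax\beta(b))=\varphi(bx\beta(a)),\qquad
|\varphi(ax\beta(b))|\le\|x\|\,\|a^*\zeta\|\,\|b^*\zeta\|.
\end{equation}
The equality is the invariance of $\varphi$ under $\sigma\beta$. The inequality follows from $\|\beta(b)\xi\|^2=\varphi(u\beta(bb^*))=\varphi(bb^*u)=\|b^*\zeta\|^2$. Finally, let $c$ be in the unit ball of $R$. Expanding $\|c^*\zeta-\xi\|^2\ge0$ and $\|c\xi-\zeta\|^2\ge0$ gives
\begin{equation}\label{eq:defect}
\|\zeta\|^2-\|c^*\zeta\|^2\le2D_\varphi(c),\qquad\|\xi\|^2-\|c\xi\|^2\le2D_\varphi(c).
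\end{equation}

\medskip\noindent{\sc Bessel families.}
We call $(c_i)$ a \emph{Bessel family} in $W$ if $\sum\|Tc_i\|^2\le1$ for every weak$^*$-to-weak continuous linear contraction $T$ from $W$ to a Hilbert space. Then $\|c_i\|\le1$. The property passes to subfamilies and to images under weak$^*$-continuous contractions. It implies
\begin{equation}\label{eq:bessel}
\sum_i\|c_i\|_\psi^2\le1,\qquad\sum_ic_i^R(c_i^R)^*\le1,\qquad\sum_i\|c_i^S(\omega)\|^2\le3\quad\text{a.e.},
\end{equation}
where superscripts denote components in $R\oplus S$. For the second inequality use the maps $x\mapsto\langle x\,\cdot\,,\zeta\rangle$. For the third, restrict to an arbitrary set $A$ of positive measure in one summand and map into the Hilbert space $L^2(A,\mu/\mu(A);(F,\|\cdot\|_2))$.

\begin{lemma}\label{l:bessel}
Let $\varphi_i\in W_*$ and $r_i\ge0$, and let $\epsilon_i$ be independent random signs. Suppose that $\Ex\|\sum\epsilon_i\alpha_i\varphi_i\|\ge\sum r_i\alpha_i$ for all finitely supported $\alpha_i\ge0$. Then there is a Bessel family $(c_i)$ with $\re\varphi_i(c_i)\ge r_i$ for all $i$.
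\end{lemma}

\begin{proof}
The Bessel families form a convex set, compact in the product of the weak$^*$ topologies. So we may assume that the index set is finite. Given $(\alpha_i)$, let $x(\epsilon)$ in the unit ball norm $\sum\epsilon_i\alpha_i\varphi_i$. By Bessel's inequality the elements $c_i=\Ex(\epsilon_ix(\epsilon))$ form a Bessel family, and $\sum\alpha_i\re\varphi_i(c_i)\ge\sum\alpha_ir_i$. Hence the compact convex set of all vectors $(\re\varphi_i(c_i))_i$, with $(c_i)$ a Bessel family, cannot be strictly separated from $\prod[r_i,\infty)$.
\end{proof}

\section{The optimal modulus of $L$-orthogonality for finitely many functionals}\label{sec:finite}

We prepare Theorem~\ref{t:modulus} with four orthogonalization lemmas, which serve in the next section as well. The first two take care of the summand $S$.

\begin{lemma}\label{l:GS}
For a Bessel family $c_1,\dots,c_n$ in $W$ there are mutually orthogonal tripotents $e_j$ with $D_\varphi(e_j)\le2\cdot51^{j-1}D_\varphi(c_j)$ for all $\varphi\in W_*$.
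\end{lemma}

\begin{proof}
Put $e=e_1=\chi_{(1/2,1]}(c_1)$. Since $\|2c_1-e\|\le1$, we have $D_\varphi(e)\le2D_\varphi(c_1)$. Also $\|e\|_\psi\le2\|c_1\|_\psi$ for all $\psi$, as one sees by approximating $c_1$ by step functions of itself.

Let $c=c_j$ with $j\ge2$, and let $H=L(c,c)+\frac14L(e,e)$. The numerical range of the preadjoint of $H$ consists of the numbers $\|c\|_\psi^2+\frac14\|e\|_\psi^2$, which lie in $[0,1]$ by \eqref{eq:bessel}. The norm of a hermitian operator equals its numerical radius \cite{Sin}. So $\|H\|\le1$.

Write $d=D_\varphi(c)$ and $\pi_l=\re\varphi(P_l(e)c)$. From $\|3c-\{c,c,c\}\|\le2$ we get $D_\varphi(\{c,c,c\})\le3d$. Thus $\re\varphi(Hc)\le\|\varphi\|$ yields $\pi_1+2\pi_2\le24d$. The operator $P_0(e)+\frac12P_1(e)-\frac12P_2(e)$ is the mean of the two Peirce isometries with $\lambda=\exp(\pm i\pi/3)$. Its contractivity yields $\pi_1+3\pi_2\ge-2d$. Therefore $\pi_1+\pi_2\le50d$, that is,
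$$D_\varphi(P_0(e)c_j)\le51D_\varphi(c_j).$$
Now repeat the construction with the Bessel family $(P_0(e)c_j)_{j\ge2}$. All later elements stay in the weak$^*$-closed subtriple $W_0(e)$.
\end{proof}

\begin{lemma}\label{l:S}
Let $(c_i)_{i\in J}$ be a Bessel family in $S$ and let $\varphi_i\in S_*$. Put $d_i(\omega)=D_{\varphi_i(\omega)}(c_i(\omega))$ and $\theta_i(\omega)=\sup_{j\in J\setminus\{i\}}\|c_j(\omega)\|$, with $\sup\emptyset=0$. There are mutually orthogonal tripotents $x_i\in S$ with
$$D_{\varphi_i}(x_i)\le\int(1+K\theta_i)\,d_i\,d\mu,\qquad K=6000.$$
\end{lemma}

\begin{proof}
By \eqref{eq:bessel}, the set $G=\{j:\|c_j(\omega)\|>7/8\}$ has at most three elements, and there is a first index $j_0$ maximizing $\|c_j(\omega)\|$. After a countable partition of $\Omega$ we may assume that $G$ and $j_0$ do not depend on $\omega$. For $i\notin G$,
\begin{equation}\label{eq:drop}
\|\varphi_i(\omega)\|\le\frac{d_i(\omega)}{1-\|c_i(\omega)\|}\le(1+8\|c_i(\omega)\|)\,d_i(\omega).
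\end{equation}
If $|G|\le1$, put $x_{j_0}=e(\varphi_{j_0})$ and $x_i=0$ for $i\ne j_0$. For these $i$ we have $i\notin G$ and $\|c_i(\omega)\|\le\theta_i(\omega)$, so \eqref{eq:drop} suffices. If $|G|\ge2$, then $\theta_i>7/8$ for all $i$. Apply Lemma~\ref{l:GS} to $(c_j)_{j\in G}$, and put $x_i=0$ for $i\notin G$. This suffices because $2\cdot51^2<7K/8$.
\end{proof}

We turn to a von Neumann algebra $N$. By a \emph{subpartition of unity} we mean a family $(a_i)$ of positive elements with $\sum a_i\le1$. For a positive functional $\psi$ we write $|x|_\psi=\psi(x^*x)^{1/2}$. The next lemma adapts \cite[\S3]{dlS}.

\begin{lemma}\label{l:finite}
Let $N$ be finite, with centre-valued trace $\Tr$. Let $(a_i)$ be a subpartition of unity and let $q_i$ be projections with $\sum\Tr q_i\le1$. There are mutually orthogonal projections $p_i$ with $q_i(1-p_i)q_i\le4q_i(1-a_i)q_i$.
\end{lemma}

\begin{proof}
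Choose partial isometries $w_i$ such that $w_iw_i^*=q_i$ and the $w_i^*w_i$ are mutually orthogonal. Then $V=\sum a_i^{1/2}w_i$ satisfies $VV^*\le\sum a_i\le1$. Write $V=U|V|$ with $U$ unitary and put $p_i=Uw_i^*w_iU^*$. For a vector $\zeta=q_i\zeta$ we have $Vw_i^*\zeta=a_i^{1/2}\zeta$. As $(1-|V|)^2\le1-|V|^2$,
$$\|Uw_i^*\zeta-a_i^{1/2}\zeta\|^2\le\|\zeta\|^2-\|a_i^{1/2}\zeta\|^2=\|(1-a_i)^{1/2}\zeta\|^2.$$
Also $\|\zeta-a_i^{1/2}\zeta\|\le\|(1-a_i)^{1/2}\zeta\|$. Since $Uw_i^*\zeta$ is in the range of $p_i$, we obtain $\|(1-p_i)\zeta\|\le2\|(1-a_i)^{1/2}\zeta\|$.
\end{proof}

In a properly infinite algebra one can dilate, as in \cite[\S5]{dlS}. The difficulty is to find room for the dilation which is small for infinitely many functionals at once.

\begin{lemma}\label{l:infinite}
Let $N$ be $\sigma$-finite and properly infinite. Let $(a_i)$ be a subpartition of unity, $(\psi_i)$ a bounded family of positive normal functionals, and $\eta>0$. There are mutually orthogonal projections $p_i$ and an $\eta$-small family $(\eta_i)$ with $\psi_i(1-p_i)\le51\psi_i(1-a_i)+\eta_i$.
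\end{lemma}

\begin{proof}
We may assume that $\|\psi_i\|\le1$ and, adding zeros, that the index set is $\N$. We {\sc claim} that there is a projection $f\sim1$ with
\begin{equation}\label{eq:room}
\psi_i(f)\le8\psi_i(1-a_i)+\eta_i
\end{equation}
for some $2\eta$-small $(\eta_i)$.

Put $b_n=1-\sum_{i>n}a_i$ and $g_n=\chi_{(1/2,1]}(b_n)$. Split each $g_n$ centrally into its finite and properly infinite parts, and disjointify the central supports of the latter. This gives mutually orthogonal central projections $z_n$ with $z_ng_n\sim z_n$ such that, for $z=\sum z_n$, every $(1-z)g_n$ is finite.

Each $z_ng_n$ is a sum of infinitely many projections equivalent to $z_n$. Pick one of them, $f_n'$, with $\psi_i(f_n')\le2^{-n}\eta$ for $i\le n$. For $i>n$ we have $f_n'\le2z_nb_n\le2z_n(1-a_i)$. Thus $\sum f_n'\sim z$ and
$$\psi_i\Big(\sum_nf_n'\Big)\le2\psi_i(z(1-a_i))+2^{1-i}\eta.$$

It remains to treat $(1-z)N$, so assume that all $g_n$ are finite. Since $g_n\to1$ strongly, $N$ is semifinite. Fix a finite projection $e$ of central support $1$, an extended centre-valued trace with $\Tr e=1$, and a faithful normal state $\nu$. We regard central elements as measurable functions.

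For $m<m'$ let $A_{m,m'}=\sum_{m<i\le m'}a_i$ and $G_{m,m'}=\chi_{(1/4,1]}(A_{m,m'})$. Then
\begin{equation}\label{eq:large}
\Tr G_{m,m'}\to\infty\quad\text{a.e. as }m'\to\infty.
\end{equation}
Indeed, for any $s\in\N$ there is a projection $g\le1-g_m$ with $\Tr g=s$. Then $s/4+\Tr G_{m,m'}\ge\Tr(gA_{m,m'}g)$, and the right side increases to $\Tr(g(1-b_m)g)\ge s/2$.

We now construct integers $0=m_0<m_1<\cdots$, central projections $y_l$ with $\nu(1-y_l)\le2^{-l}$, and partial isometries $w_l$ such that $w_l^*w_l=y_le$ and the projections $f_l=w_lw_l^*\le G_{m_{l-1},m_l}$ are mutually orthogonal. At step $l$ the sum $F$ of the earlier $f_{l'}$ has trace at most $l-1$. By \eqref{eq:large} choose $m_l$ and $y_l$ so that $G=G_{m_{l-1},m_l}$ has trace at least $ly_l$. Since $G-G\wedge(1-F)\precsim F$, the projection $G\wedge(1-F)$ has trace at least $y_l$. This gives $w_l$.

Divide $\N$ into consecutive finite intervals $L_n$ with $2/\eta\le|L_n|\to\infty$, and put
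$$u_n=|L_n|^{-1/2}\Big(\prod_{l\in L_n}y_l\Big)\sum_{l\in L_n}w_l,\qquad f=\sum_nu_nu_n^*.$$
The $u_n$ are partial isometries with orthogonal ranges, and $\Tr(u_nu_n^*)=\prod_{l\in L_n}y_l$. By the Borel--Cantelli lemma $\Tr f=\infty$ a.e., so $f\sim1$. If $m_{l-1}<i\le m_l$ and $l\in L_n$, then $\|ff_l\|^2\le1/|L_n|$ and $\sum_{l'\ne l}f_{l'}\le4(1-a_i)$. As $f=ff_l+f\sum_{l'\ne l}f_{l'}$, we get $\psi_i(f)\le2/|L_n|+8\psi_i(1-a_i)$. The claim follows.

Choose isometries $s_i$ with orthogonal ranges and an isometry $w$ with $ww^*=f$. Then $V=(1-f)\sum a_i^{1/2}s_i^*$ is a contraction and $U=V+w(1-V^*V)^{1/2}$ is an isometry. The projections $p_i=Us_is_i^*U^*$ are mutually orthogonal, and $(1-f)p_i(1-f)=(1-f)a_i(1-f)$. Hence
$$|1-p_i|_{\psi_i}\le|f|_{\psi_i}+|(1-a_i)^{1/2}(1-f)|_{\psi_i}\le2|f|_{\psi_i}+\psi_i(1-a_i)^{1/2}.$$
So $\psi_i(1-p_i)\le6\psi_i(f)+3\psi_i(1-a_i)$. Now use \eqref{eq:room} with $\eta/12$ in place of $\eta$.
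\end{proof}

\begin{proposition}\label{p:n}
Let $a_1,\dots,a_n$ be a subpartition of unity in a von Neumann algebra $N$. Let $\psi_j$ be positive normal functionals with $\psi_j(1-a_j)\le\gamma$, where $\gamma>0$. There are mutually orthogonal projections $p_j$ and decompositions $\psi_j=\psi_j'+\psi_j''$ into positive normal functionals such that
$$\psi_j'(1-p_j)\le52\gamma,\qquad\|\psi_j''\|\le(n+1)\gamma.$$
\end{proposition}

\begin{proof}
Compressing to the supremum of the supports of the $\psi_j$, we may assume that $N$ is $\sigma$-finite. On the properly infinite summand take $\psi_j''=0$ and use Lemma~\ref{l:infinite} with $\eta=\gamma$.

On the finite summand put $q_j=\chi_{[n/(n+1),1]}(a_j)$, so that $\sum q_j\le1+1/n$. Take $m\le n$ unit vectors from the ranges of distinct $q_j$. Their Gram matrix has trace $m$ and norm at most $1+1/n$. It is invertible, because $(m-1)(1+1/n)<m$. So the row matrix $(q_1,\dots,q_n)$ has right support $\mathrm{diag}(q_1,\dots,q_n)$, and therefore $\sum\Tr q_j\le1$.

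Let $g_j$ be the density of $\psi_j$ with respect to a faithful normal finite trace. Let $\psi_j'$ have density $g_j^{1/2}q_jg_j^{1/2}$, and let $\psi_j''=\psi_j-\psi_j'$. Then $\|\psi_j''\|=\psi_j(1-q_j)\le(n+1)\gamma$. The support of $\psi_j'$ is subequivalent to $q_j$. Lemma~\ref{l:finite}, applied to these supports, gives $\psi_j'(1-p_j)\le4\psi_j'(1-a_j)\le4\psi_j(1-a_j)$. It remains to add the two summands.
\end{proof}

\begin{theorem}\label{t:modulus}
There is an absolute constant $c>0$ such that, for $n\ge2$ and $0<\eps\le1/2$,
$$c\min\{\eps^2,\eps/n\}\le\delta(n,\eps)\le\min\{4\eps^2,2\eps/n\}.$$
The same bounds hold for normal functionals on JBW$^*$-triples $W$, with range tripotents computed in $W$.
\end{theorem}

\begin{proof}
Let $\varphi_1,\dots,\varphi_n\in W_*$ span $\ell_1(n)$ $(1-\delta)$-isomorphically, where $W=E^{**}$ in the non-normal case. Constants implied by $O(\cdot)$ are absolute. Lemma~\ref{l:bessel} gives a Bessel family with $D_{\varphi_j}(c_j)\le\delta$. The same bound then holds on each of the summands $R$ and $S$.

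On $S$, Lemma~\ref{l:S} gives mutually orthogonal tripotents $x_j$ with $D_{\varphi_j^S}(x_j)=O(\delta)$. By Lemma~\ref{l:gentle}, $\|\varphi_j^S-\varphi_j^SP_2(x_j)\|=O(\sqrt\delta)$.

On $R$, represent $\varphi_j^R$ by $\xi_j,\zeta_j$ as in \eqref{eq:vectors}. Let $u_j$ be its support tripotent and let $\psi_j=\langle\,\cdot\,\zeta_j,\zeta_j\rangle\in N_*$. By \eqref{eq:defect} and \eqref{eq:bessel}, Proposition~\ref{p:n} applies to the elements $c_j^R(c_j^R)^*$ with $\gamma=2\delta$. With $q_j=1-p_j$, it gives
$$\psi_j(q_j)=O(n\delta),\qquad\|\psi_j(q_j\,\cdot)\|\le\psi_j'(q_j)^{1/2}+\|\psi_j''\|=O(\sqrt\delta+n\delta).$$
For $x\in R$, \eqref{eq:symmetric} shows that
\begin{align*}
\varphi_j^R\big(x-p_jx\beta(p_j)\big)&=\psi_j(q_jxu_j^*)+\psi_j(q_jx\beta(p_j)u_j^*),\\
\re\varphi_j^R\big(p_ju_j\beta(p_j)\big)&=\|\varphi_j^R\|-2\psi_j(q_j)+\re\varphi_j^R\big(q_ju_j\beta(q_j)\big)\\
&\ge\|\varphi_j^R\|-3\psi_j(q_j).
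\end{align*}

Let $\varphi_j^\circ$ be the composition of $\varphi_j$ with the natural projection onto the inner ideal $p_jR\beta(p_j)\oplus S_2(x_j)$. Its support tripotent $e_j$ lies in this inner ideal, so the $e_j$ are mutually orthogonal. We have shown that
$$\varphi_j(e_j)=\|\varphi_j^\circ\|\ge1-O(n\delta),\qquad\|\varphi_j-\varphi_j^\circ\|=O(\sqrt\delta+n\delta).$$
If $n\delta$ is small, the $e_j$ are non-zero. In the normal case put $a_j=e_j$. Otherwise Lemma~\ref{l:transfer} gives mutually orthogonal norm-one $a_j\in E$ such that $\varphi_j(a_j)$ and $\varphi_j^\circ(a_j)$ are arbitrarily close to $\|\varphi_j^\circ\|$. A small rotation makes $\varphi_j(a_j)$ positive. By Lemma~\ref{l:gentle} we can arrange that $\|\varphi_j^\circ-\varphi_j^\circ P_2(r(a_j))\|\le\delta$, and then
$$\varphi_j(a_j)\ge1-O(n\delta),\qquad\|\varphi_j-\varphi_jP_2(r(a_j))\|\le2\|\varphi_j-\varphi_j^\circ\|+\delta.$$
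Normalizing $\varphi_jP_2(r(a_j))$ moves it by at most $1-\varphi_j(a_j)$. Thus \eqref{eq:PP} holds for $\delta\le c\min\{\eps^2,\eps/n\}$.

For the upper bounds we give two finite dimensional examples. Let $H\subset\mathbb C^n$ be the hyperplane of vectors with sum zero. Let $v_j$ be the normalized projection of the $j$-th basis vector onto $H$, and $\omega_j$ its vector state on $B(H)\cong M_{n-1}$. As $|v_j(j)|^2=1-1/n$, testing on compressions of diagonal unitaries gives
\begin{equation}\label{eq:simplex}
\Big\|\sum\alpha_j\omega_j\Big\|\ge\Big(1-\frac2n\Big)\sum|\alpha_j|.
\end{equation}
Define $\varphi_j(y,x)=(1-\eps)y_j+\eps\omega_j(x)$ on $\ell_\infty(n)\oplus M_{n-1}$. These states span $\ell_1(n)$ $(1-2\eps/n)$-isomorphically. Among $n$ mutually orthogonal elements $a_j$, one has zero component in $M_{n-1}$. So \eqref{eq:PP} fails.

Next let $v_1,\dots,v_n\in\mathbb C^n$ be unit vectors, orthogonal except that $\langle v_1,v_2\rangle=t=2\eps$. Let $g_j$ be the corresponding rank-one projections, viewed as states on $M_n$. The formula $\|g\|_1^2=\|g\|_2^2+2|\det g|$ for $2\times2$ matrices gives
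$$\|\alpha_1g_1+\alpha_2g_2\|_1^2\ge(|\alpha_1|+|\alpha_2|)^2-4t^2|\alpha_1\alpha_2|\ge(1-t^2)(|\alpha_1|+|\alpha_2|)^2.$$
So the $g_j$ span $\ell_1(n)$ $(1-t^2)$-isomorphically. The densities $h_1,h_2$ of orthogonal norm-one functionals satisfy $h_1h_2^*=0$. Hence $2\eps=\|g_1g_2\|\le\|g_1-h_1\|_1+\|g_2-h_2\|_1$, and \eqref{eq:PP} fails again.
\end{proof}

\section{Partitions of infinite dimensional copies of $\ell_1$}\label{sec:paving}

\begin{theorem}\label{t:paving}
There is an absolute constant $C$ with the following property. Let $W$ be a JBW$^*$-triple, $0<r\le1$ and $k\ge2$. Let $(\varphi_i)_{i\in I}$ be a finite or infinite sequence spanning $\ell_1$ $r$-isomorphically in $W_*$. Then there are a partition of $I$ into $k$ classes and tripotents $e_i\in W$, mutually orthogonal within each class, such that for all $i$
$$\varphi_i(e_i)\ge\max\Big\{0,\ r-C\frac{1-r}{\sqrt k}\Big\},\qquad\|\varphi_i-\varphi_iP_2(e_i)\|\le C\sqrt{1-r}.$$
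The $e_i$ can be taken to be support tripotents of normal functionals.

Conversely, for all $r$ and $k$ there is such a sequence for which every partition into $k$ classes, and every choice of tripotents orthogonal within the classes, satisfy
$$\min_i|\varphi_i(e_i)|\le\max\Big\{0,\ r-\frac{1-r}{\sqrt{k+1}}\Big\}.$$
\end{theorem}

The proof needs two combinatorial lemmas. The first is known. It is K.~Ball's form \cite{BT} of the paving theorem for nonnegative matrices \cite{BHKW}, and we recall the short argument.

\begin{lemma}\label{l:ball}
Let $\kappa_{ij}\ge0$ for $i\ne j$ in $I$, with $\sum_{j\ne i}\kappa_{ij}\le s_i<\infty$. For each $m\ge1$ there is a partition of $I$ into $m$ classes $J$ such that $\sum_{j\in J\setminus\{i\}}\kappa_{ij}\le2s_i/m$ whenever $i\in J$.
\end{lemma}

\begin{proof}
By compactness we may assume that $I$ is finite. By scaling the rows, enlarging entries and passing to a limit, we may assume that all $\kappa_{ij}$ are positive and all row sums equal $s_i=1$. Let $(\pi_i)$ be a strictly positive stationary vector of this stochastic matrix. Choose a partition minimizing the sum of $\pi_i\kappa_{ij}$ over pairs in the same class. Moving $i$ to another class does not decrease this sum. Hence the sum of $\pi_i\kappa_{ij}+\pi_j\kappa_{ji}$ over the $j$ in the class of $i$ is at most $1/m$ times the sum over all $j$, which is $2\pi_i$.
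\end{proof}

The second lemma is the reason why two classes suffice. Its rounding step is that of \cite{LST}.

\begin{lemma}\label{l:round}
Let $(T_\alpha)$ and $(T^i)$ be two partitions of a countable set $T$, with each $T_\alpha$ finite. Let $w_t\ge0$ and $0\le y_t\le1/2$, and let $d_\alpha$ be integers with $\sum_{t\in T_\alpha}(1-y_t)\le d_\alpha$. Then there are $X_1,X_2\subset T$ such that, for all $\alpha$ and $i$,
$$\max_{m=1,2}|T_\alpha\setminus X_m|\le d_\alpha,\qquad\min_{m=1,2}\sum_{t\in T^i\cap X_m}w_t\le2\sum_{t\in T^i}w_ty_t .$$
\end{lemma}

\begin{proof}
Each condition defines a closed subset of $\{0,1\}^T\times\{0,1\}^T$. So we may replace $T$ by a finite union of sets $T_\alpha$. Put $n_\alpha=\max\{|T_\alpha|-d_\alpha,0\}$. Consider the polytope of all $x\in[0,1]^T$ with
$$\sum_{T_\alpha}x_t\ge2n_\alpha\ \text{ for all }\alpha,\qquad\sum_{T^i}w_tx_t\le2\sum_{T^i}w_ty_t\ \text{ for all }i.$$
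It contains $2y$. Let $x$ be an extreme point. Regard each $t\in T_\alpha\cap T^i$ with $0<x_t<1$ as an edge between vertices $\alpha$ and $i$. Any set of edges has at least as many endpoints as elements. Otherwise some non-zero perturbation supported on it would preserve all the sums above. By Hall's theorem we can assign to each edge one of its endpoints, injectively.

Let $X$ consist of the $t$ with $x_t=1$ and of the edges assigned to their endpoint $i$. In $T_\alpha\setminus X$ at most one $x_t$ is non-zero, and it is less than $1$. Thus $|X\cap T_\alpha|\ge2n_\alpha$. Split $X$ into disjoint sets $X_1,X_2$, each meeting every $T_\alpha$ in at least $n_\alpha$ points. For a given $i$, one of the two sets contains no edge assigned to $i$. All its elements in $T^i$ have $x_t=1$, which gives the second inequality.
\end{proof}

\begin{proposition}\label{p:two}
Let $(a_i)$ be a subpartition of unity in a von Neumann algebra $N$, $(\psi_i)$ a bounded family of positive normal functionals, and $\eta>0$. There are a partition of the indices into two classes, projections $p_i$ mutually orthogonal within each class, and an $\eta$-small $(\eta_i)$ with
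$$\psi_i(1-p_i)\le64\psi_i(1-a_i)+\eta_i .$$
\end{proposition}

\begin{proof}
As before we may assume that $N$ is $\sigma$-finite. Lemma~\ref{l:infinite} settles the properly infinite summand, whatever the partition. On the finite summand it suffices to find projections $q_i$ with
\begin{equation}\label{eq:q}
\psi_i(1-q_i)\le4\psi_i(1-a_i),\qquad\sum_{i\in J}\Tr q_i\le1\ \text{ for both classes }J.
\end{equation}
Indeed, Lemma~\ref{l:finite}, applied to each class, then gives
\begin{align*}
|1-p_i|_{\psi_i}&\le|1-q_i|_{\psi_i}+2|(1-a_i)^{1/2}q_i|_{\psi_i}\\
&\le3|1-q_i|_{\psi_i}+2\psi_i(1-a_i)^{1/2}\le8\psi_i(1-a_i)^{1/2}.
\end{align*}

On the summand of type II$_1$, let $q_i$ be an extreme point of $\{x:0\le x\le1,\ \Tr x=\Tr a_i\}$ at which $\psi_i$ is maximal. It is a projection. Otherwise some $\chi_{[s,1-s]}(q_i)$ with $s>0$ is non-zero, hence a sum $g+g'$ of equivalent projections, and $q_i\pm s(g-g')$ contradicts extremality. So \eqref{eq:q} holds on this summand for every partition.

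The partition is determined by the finite summand of type I. This is a countable sum of algebras $M_d(L^\infty)$. In each of them diagonalize measurably: $a_i=\sum_{l=1}^d\lambda_{il}g_{il}$, where the $\lambda_{il}$ are scalar functions and the $g_{il}$ are pointwise rank-one projections with sum $1$. Then $\sum_{i,l}\lambda_{il}\le d$. Hence there is a countable partition into central projections $z_\alpha$, each within a summand of some degree $d_\alpha$, with two properties. On $z_\alpha$ the finite set of pairs $(i,l)$ with $\lambda_{il}\ge1/2$ is constant. For each such pair there is a constant $y_{\alpha il}\in\{0\}\cup\{2^{-s}:s\ge1\}$ with
$$y_{\alpha il}/2\le1-\lambda_{il}\le y_{\alpha il}\quad\text{on }z_\alpha.$$

Let $T$ be the set of these triples $t=(\alpha,i,l)$, partitioned according to $\alpha$ and according to $i$. Put $w_t=\psi_i(z_\alpha g_{il})$ and apply Lemma~\ref{l:round}. Place $i$ in a class $m$ for which the minimum in that lemma is attained, and set
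$$q_i=\sum_{(\alpha,i,l)\in T^i\setminus X_m}z_\alpha g_{il}.$$
On $z_\alpha$ the ranks of the $q_i$ of one class add up to at most $d_\alpha$. A triple $(\alpha,i,l)\notin T$ contributes at most $2\psi_i(z_\alpha(1-\lambda_{il})g_{il})$ to $\psi_i(1-q_i)$. The triples in $T^i\cap X_m$ together contribute at most
$$2\sum_{T^i}w_ty_t\le4\sum_{T^i}\psi_i(z_\alpha(1-\lambda_{il})g_{il}).$$
This proves \eqref{eq:q}.
\end{proof}

When $r$ is small, the projections we construct cannot carry most of $\varphi_i$. The next lemma shows that a weighted estimate is enough.

\begin{lemma}\label{l:compress}
Let $\varphi\in R_*$ be as in \eqref{eq:vectors}. Let $c=hv$ be in the unit ball of $R$, where $h=(cc^*)^{1/2}$ and $v=r(c)$. Put $d=D_\varphi(c)$ and
$$\rho(a)=\langle a\zeta,\zeta\rangle+\langle av\xi,v\xi\rangle\qquad(a\in N).$$
Then $\rho(1-h^2)\le4d$. If $p\in N$ is a projection and $\gamma=\rho(h(1-p)h)$, then
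$$\big\|\varphi|_{pR\beta(p)}\big\|\ge\re\varphi(c)-5\big(\sqrt{2d\gamma}+\gamma\big).$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:defect}. Put $q=1-p$, $\gamma_1=\|qh\zeta\|^2$ and $\gamma_2=\|qhv\xi\|^2$, so that $\gamma=\gamma_1+\gamma_2$. By \eqref{eq:symmetric} the bilinear form $\Gamma(a,b)=\varphi(av\beta(b))$ on $N$ is symmetric. Since $\beta(h)=|c|$, we have $v\beta(h^{1/2})=h^{1/2}v$. In particular $\Gamma(h^{1/2},h^{1/2})=\varphi(c)$.

Let $G=h^{1/2}qh^{1/2}$, let $t>0$ and $w=\chi_{[0,t]}(G)$. Then $1-w\le G/t$, $\|wGw\|\le t$ and $wGw\le G$. Put
$$Y=ph^{1/2}w=h^{1/2}-Z,\qquad\text{where }Z=h^{1/2}(1-w)+qh^{1/2}w.$$
The element $Yv\beta(Y)$ lies in the unit ball of $pR\beta(p)$, and
$$\varphi(Yv\beta(Y))=\varphi(c)-2\Gamma(Z,h^{1/2})+\Gamma(Z,Z).$$
By \eqref{eq:symmetric},
$$|\Gamma(Z,Z)|\le\|Z^*\zeta\|^2=\|(1-w)h^{1/2}\zeta\|^2+\|wh^{1/2}q\zeta\|^2\le\frac{\gamma_1}t+t\|q\zeta\|^2.$$
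The vector $\xi'=h^{1/2}v\xi$ satisfies $\langle G\xi',\xi'\rangle=\gamma_2$. So
\begin{align*}
|\Gamma(Z,h^{1/2})|&\le|\langle(1-w)\xi',(1-w)h^{1/2}\zeta\rangle|+|\langle qh^{1/2}w\xi',q\zeta\rangle|\\
&\le\frac{\sqrt{\gamma_1\gamma_2}}t+\sqrt{\gamma_2}\,\|q\zeta\|.
\end{align*}
The total error is at most $2\gamma/t+t\|q\zeta\|^2+2\sqrt\gamma\|q\zeta\|$. Its infimum over $t$ is at most $5\sqrt\gamma\|q\zeta\|$. Finally $\|q\zeta\|\le\|(1-h)\zeta\|+\|qh\zeta\|\le\sqrt{2d}+\sqrt\gamma$ by \eqref{eq:defect}.
\end{proof}

\begin{proposition}\label{p:main}
Let $(c_i)$ be a Bessel family in $W$, let $\varphi_i\in W_*$ with $\|\varphi_i\|\le1$, and put $\delta_i=D_{\varphi_i}(c_i)$. Let $k\ge2$ and $\eta>0$. There are a partition into $k$ classes, support tripotents $e_i$ mutually orthogonal within each class, and an $\eta$-small $(\eta_i)$ such that $\varphi_i(e_i)\ge0$ and
$$\varphi_i(e_i)\ge\re\varphi_i(c_i)-C_0\frac{\delta_i}{\sqrt k}-\eta_i,$$
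where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Write $\delta_i=\delta_i^R+\delta_i^S$ according to $W=R\oplus S$. Let $h_i,\rho_i$ be associated with $\varphi_i^R,c_i^R$ as in Lemma~\ref{l:compress}, and let $d_i$ be associated with $\varphi_i^S,c_i^S$ as in Lemma~\ref{l:S}. The elements $a_i=h_i^2$ form a subpartition of unity in $N$. Define positive normal maps on $N$ by
$$\Lambda_i(x)=\int_0^\infty h_i(a_i+s)^{-1}x(a_i+s)^{-1}h_i\,ds.$$
The integral converges strongly. Indeed $\Lambda_i(1)$ is the support of $a_i$, and similarly $\Lambda_i(1-a_i)\le1-a_i$. For $i\ne j$ put
$$\kappa_{ij}=\rho_i(\Lambda_i(a_j))+\int\|c_j^S(\omega)\|^2d_i(\omega)\,d\mu(\omega).$$
By \eqref{eq:bessel} and Lemma~\ref{l:compress}, $\sum_{j\ne i}\kappa_{ij}\le4\delta_i^R+3\delta_i^S\le4\delta_i$. Lemma~\ref{l:ball} gives a partition into $\lfloor k/2\rfloor\ge k/3$ classes $J$ with
\begin{equation}\label{eq:class}
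\sum_{j\in J\setminus\{i\}}\kappa_{ij}\le\frac{24\delta_i}k\qquad(i\in J).
\end{equation}
We fix one class $J$ and shall split it in two.

On $S$, Lemma~\ref{l:S} gives mutually orthogonal $x_i^S$, $i\in J$. By \eqref{eq:class}, $\int\theta_i^2d_i\,d\mu\le24\delta_i/k$. Since $\int d_i\,d\mu=\delta_i^S$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:lossS}
\re\varphi_i^S(x_i^S)\ge\re\varphi_i^S(c_i^S)-5K\delta_i/\sqrt k.
\end{equation}

On $R$ we use the operator quotient of \cite{BeTo}. Put
$$A=\sum_{j\in J}a_j,\qquad b_i=\int_0^\infty(A+s)^{-1}a_i(A+s)^{-1}\,ds\quad(i\in J).$$
The sum of the $b_i$ is the support of $A$. Fix $i\in J$ and write $B=A-a_i$ and $y=a_i+s$. The identity
$$(y+B)^{-1}B^{1/2}=y^{-1}B^{1/2}(1+B^{1/2}y^{-1}B^{1/2})^{-1}$$
shows that $(A+s)^{-1}B(A+s)^{-1}\le y^{-1}By^{-1}$, an inequality also found in \cite{BeTo}. As the support of $A$ dominates that of $h_i$,
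$$h_i(1-b_i)h_i=\int_0^\infty h_i(A+s)^{-1}B(A+s)^{-1}h_i\,ds\le\Lambda_i(B).$$
So the functionals $\psi_i=\rho_i(h_i\cdot h_i)$ satisfy $\psi_i(1-b_i)\le24\delta_i/k$.

Apply Proposition~\ref{p:two} to $(b_i)$ and $(\psi_i)$. It splits $J$ in two and gives projections $p_i$, mutually orthogonal within each part, with
$$\gamma_i:=\rho_i(h_i(1-p_i)h_i)\le\frac{1536\,\delta_i}k+\frac{\eta_i}{7\sqrt k}$$
for some $\eta$-small $(\eta_i)$. Note that $5(\sqrt{2\delta_i\gamma_i}+\gamma_i)\le5\delta_i/\sqrt k+7\sqrt k\,\gamma_i$. By Lemma~\ref{l:compress} and weak$^*$ compactness there is $x_i^R$ in the unit ball of $p_iR\beta(p_i)$ with
\begin{equation}\label{eq:lossR}
\re\varphi_i^R(x_i^R)\ge\re\varphi_i^R(c_i^R)-(5+7\cdot1536)\,\delta_i/\sqrt k-\eta_i.
\end{equation}

We have now at most $k$ classes, and the elements $x_i=x_i^R+x_i^S$ are mutually orthogonal within each. Let $e_i\in W_2(r(x_i))$ be the support tripotent of $\varphi_iP_2(r(x_i))$. Then $\varphi_i(e_i)\ge|\varphi_i(x_i)|$, and \eqref{eq:lossS} and \eqref{eq:lossR} finish the proof.
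\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:paving}]
If $r=1$, the $\varphi_i$ are mutually orthogonal and their support tripotents will do. Let $r<1$. Lemma~\ref{l:bessel} gives a Bessel family with $\re\varphi_i(c_i)\ge r$, so that $\delta_i\le1-r$. Proposition~\ref{p:main} with $\eta=(1-r)/\sqrt k$ gives the first estimate. The second follows from Lemma~\ref{l:gentle}, after enlarging $C$.

For the converse let $W=\ell_\infty(k+1)\oplus_\infty\ell_2(k+1)$, the Hilbert space being a triple of rank one. For $0\le\theta\le1$ put $\varphi_i(y,x)=\theta y_i+(1-\theta)x_i$, $1\le i\le k+1$. These functionals span $\ell_1(k+1)$ $r_\theta$-isomorphically, where $r_\theta=\theta+(1-\theta)/\sqrt{k+1}$. Two indices share a class. Of two orthogonal elements of $W$, one has zero Hilbert component. Hence $\min_i|\varphi_i(e_i)|\le\theta$. If $r\le r_0$, take $\theta=0$. Otherwise choose $\theta$ with $r_\theta=r$. Then $\theta\le r$, and so $\theta\le r-(1-r)/\sqrt{k+1}$.
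\end{proof}

A normalized sequence spans $\ell_1$ \emph{almost isometrically} if its $m$-th tail spans $\ell_1$ $r_m$-isomorphically, with $r_m\to1$. Because Proposition~\ref{p:main} has a separate error for each index, it applies to the whole of such a sequence.

\begin{theorem}\label{t:almost}
Let $W$ be a JBW$^*$-triple and let $(\varphi_i)$ be a normalized sequence spanning $\ell_1$ almost isometrically in $W_*$. There are a partition of $\N$ into two classes and functionals $\widetilde\varphi_i\in W_*$, mutually orthogonal within each class, such that $\|\varphi_i-\widetilde\varphi_i\|\to0$. In general one class does not suffice.
\end{theorem}

\begin{proof}
We {\sc claim} that for all $m$ and $\eta>0$ there is $m'>m$ such that
\begin{equation}\label{eq:gap}
\|\phi+\psi\|\ge(1-\eta)(\|\phi\|+\|\psi\|)
\end{equation}
for $\phi\in\mathrm{span}\{\varphi_i:i<m\}$ and $\psi\in\mathrm{span}\{\varphi_i:i\ge m'\}$. Otherwise there are counterexamples $\phi_l,\psi_l$ with $\|\phi_l\|+\|\psi_l\|=1$, where the $\psi_l$ are successive blocks. Both norms are at least $\eta/2$, and we may assume that $\phi_l\to\phi$. The normalized blocks span $\ell_1$ almost isometrically. By \cite[Th.~4.1]{PP}, after passing to a subsequence and a norm-null perturbation, the $\psi_l$ have mutually orthogonal support tripotents $s_l$. Then $\|s_l\|_\phi\to0$, so $\phi P_0(s_l)\to\phi$ by \eqref{eq:21}. As $\phi P_0(s_l)\perp\psi_l$, we get $\|\phi_l+\psi_l\|\to1$, a contradiction.

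Choose $m_1<m_2<\cdots$ such that $(\varphi_i)_{i\ge m_l}$ spans $\ell_1$ $(1-2^{-l})$-isomorphically and \eqref{eq:gap} holds with $(m,m',\eta)=(m_l,m_{l+1},2^{-l})$. Put $J_l=[m_l,m_{l+1})$. For each $n\ge0$ choose an integer $l_n\in[2^n,2^{n+1})$ uniformly at random, and let $G_n=\bigcup\{J_l:l_n<l<l_{n+1}\}$. Repeated use of \eqref{eq:gap} gives
\begin{align*}
\Big\|\sum_n\sum_{i\in G_n}\alpha_i\varphi_i\Big\|&\ge\sum_n\prod_{s\ge n}(1-2^{-l_s})\Big\|\sum_{i\in G_n}\alpha_i\varphi_i\Big\|\\
&\ge\sum_{n\ge1}(1-3\cdot2^{-n-1})\sum_{i\in G_n}|\alpha_i|.
\end{align*}
Let $i\in J_l$ with $2^n\le l<2^{n+1}$ and $n\ge2$. Then $i\in G_{n-1}\cup G_n$ with probability $1-2^{-n}$. Deleting terms does not increase a Rademacher average. So the hypothesis of Lemma~\ref{l:bessel} holds with $r_i=(1-2^{-n})(1-3\cdot2^{-n})$ for these $i$, and $r_i=0$ for $i<m_4$.

We obtain a Bessel family with $D_{\varphi_i}(c_i)\to0$. Proposition~\ref{p:main} with $k=2$ gives $\varphi_i(e_i)\to1$. By Lemma~\ref{l:gentle} we may take $\widetilde\varphi_i=\varphi_iP_2(e_i)$.

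For the last assertion, list the states in \eqref{eq:simplex} for $n=3,4,\dots$ as one sequence of normal states on $\bigoplus_nM_{n-1}$. It spans $\ell_1$ almost isometrically. Among any $n$ mutually orthogonal normal functionals, one vanishes on $M_{n-1}$. So every orthogonal sequence is at distance at least $1$ from ours in infinitely many places.
\end{proof}

For finitely many functionals on a JB$^*$-triple $E$, Lemma~\ref{l:transfer} turns the non-zero tripotents of Theorem~\ref{t:paving} into elements of $E$. For infinitely many this is impossible. The point masses at the rationals in $C[0,1]^*$ are an example, because $\mathbb Q\cap[0,1]$ is not a finite union of discrete sets. Still, a fixed proportion of the sequence can be kept.

\begin{theorem}\label{t:density}
Let $E$ be a JB$^*$-triple, let $(\varphi_m)_{m\in\N}$ span $\ell_1$ $r$-isomorphically in $E^*$, and let $0<\eps<r$. There are a set $A\subset\N$ of upper density at least $c\eps^2$, with $c>0$ absolute, and mutually orthogonal norm-one elements $a_m\in E$ such that $\varphi_m(a_m)>r-\eps$ for all $m\in A$. The order $\eps^2$ cannot be improved.
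\end{theorem}

\begin{proof}
Let $k\ge2$ be minimal with $C/\sqrt k<\eps/2$. Let $\mathfrak m$ be the mean on $\ell_\infty$ given by the limit of Ces\`aro averages along a free ultrafilter. We construct $A$ in finite portions. At each stage we have a JB$^*$-subtriple $F$ orthogonal to the elements already chosen, and a set $B$ lying beyond the indices already chosen, such that
\begin{itemize}
\item $\mathfrak m(\chi_B)>1/2$;
\item $(\varphi_m|_F)_{m\in B}$ spans $\ell_1$ $r'$-isomorphically for some $r'>r-\eps/2$.
\end{itemize}
Initially $F=E$ and $B=\N$.

Let $L$ be a large integer. Choose $0=t_0<t_1<\dots<t_{kL}$ such that $B_l=B\cap(t_{l-1},t_l]$ has more than $t_l/2$ elements. Apply Theorem~\ref{t:paving} in $F^{**}$ to the indices in $\bigcup B_l$. Some class $J$ satisfies $|J\cap B_l|>t_l/2k$ for at least $L$ values of $l$, and we consider only those values. Lemma~\ref{l:transfer} gives mutually orthogonal norm-one $x_m\in F$, $m\in J$, with $|\varphi_m(x_m)|>r-\eps$.

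For small $\alpha>0$ let $f(s)=\max\{s-\alpha,0\}/(1-\alpha)$. Suitable unimodular multiples $a_m$ of $f(x_m)$ are mutually orthogonal, have norm one, and satisfy $\varphi_m(a_m)>r-\eps$. The tripotents
$$u_l=\chi_{[\alpha,1]}\Big(\sum_{m\in J\cap B_l}x_m\Big)\in F^{**}$$
are mutually orthogonal, and $a_m\in F_2^{**}(u_l)$ for $m\in J\cap B_l$. They are compact, so $F'_l=F\cap F_0^{**}(u_l)$ is weak$^*$-dense in $F_0^{**}(u_l)$ \cite[Th.~2.6]{FP06}. Consequently $\|\phi|_{F'_l}\|=\|\phi P_0(u_l)\|$ for $\phi\in F^*$.

For $m\in B$ we have $\sum_l\|u_l\|_{\varphi_m|_F}^2\le1$. So for some $l$ the function $m\mapsto\|u_l\|_{\varphi_m|_F}^2$, extended by zero outside $B$, has mean at most $1/L$. Add $J\cap B_l$ to $A$ and replace $F$ by $F'_l$. Remove from $B$ all $m\le t_l$ and all $m$ with $\|u_l\|_{\varphi_m|_F}^2>L^{-1/2}$. This lowers $\mathfrak m(\chi_B)$ by at most $L^{-1/2}$ and, by \eqref{eq:21}, lowers $r'$ by at most $21L^{-1/4}$. For $L$ large enough both strict inequalities persist. The resulting set $A$ has upper density at least $1/2k\ge c\eps^2$.

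Finally, let $E$ be the $c_0$-sum of copies of $\ell_2(n)$, and list the coordinate functionals of the summands consecutively. Here $r=n^{-1/2}$, and $A$ contains at most one index from each summand. For $\eps=r/2$ its upper density is at most $4\eps^2$.
\end{proof}

One may also apply Lemma~\ref{l:ball} to the matrix $(|\varphi_m(a_j)|)_{m,j\in A}$, whose row sums are at most $1$. This gives a subset of $A$, still of positive upper density, within which the off-diagonal row sums are at most $\eps$. Along it, the restrictions of the $\varphi_m$ to the abelian subtriple generated by the $a_m$ span $\ell_1$ $(r-2\eps)$-isomorphically. So the second assertion of \cite[Th.~4.2]{PP} holds with positive upper density too.

\begin{thebibliography}{99}

\bibitem{BF} T. Barton, Y. Friedman, Grothendieck's inequality for JB$^*$-triples and applications, \emph{J. London Math. Soc.} \textbf{36} (1987), 513--523.

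\bibitem{BR} J. Becerra Guerrero, A. Rodr\'{\i}guez Palacios, Strong subdifferentiability of the norm on JB$^*$-triples, \emph{Q. J. Math.} \textbf{54} (2003), 381--390.

\bibitem{BeTo} S. Beigi, M. Tomamichel, Lower bounds on error exponents via a new quantum decoder, arXiv:2310.09014.

\bibitem{BHKW} K. Berman, H. Halpern, V. Kaftal, G. Weiss, Matrix norm inequalities and the relative Dixmier property, \emph{Integral Equations Operator Theory} \textbf{11} (1988), 28--48.

\bibitem{BT} J. Bourgain, L. Tzafriri, Restricted invertibility of matrices and applications, in \emph{Analysis at Urbana II}, London Math. Soc. Lecture Note Ser. 138, 1989, 61--107.

\bibitem{Dor} L.E. Dor, On projections in $L_1$, \emph{Ann. of Math.} \textbf{102} (1975), 463--474.

\bibitem{FP06} F.J. Fern\'andez-Polo, A.M. Peralta, Closed tripotents and weak compactness in the dual space of a JB$^*$-triple, \emph{J. London Math. Soc.} \textbf{74} (2006), 75--92.

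\bibitem{FP09} F.J. Fern\'andez-Polo, A.M. Peralta, Weak compactness in the dual space of a JB$^*$-triple is commutatively determined, \emph{Math. Scand.} \textbf{105} (2009), 307--319.

\bibitem{FR85} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{FR87} Y. Friedman, B. Russo, Conditional expectation and bicontractive projections on Jordan C$^*$-algebras and their generalizations, \emph{Math. Z.} \textbf{194} (1987), 227--236.

\bibitem{HKP} J. Hamhalter, O.F.K. Kalenda, A.M. Peralta, Finite tripotents and finite JBW$^*$-triples, arXiv:1911.08254.

\bibitem{Horn} G. Horn, Classification of JBW$^*$-triples of type I, \emph{Math. Z.} \textbf{196} (1987), 271--291.

\bibitem{HN} G. Horn, E. Neher, Classification of continuous JBW$^*$-triples, \emph{Trans. Amer. Math. Soc.} \textbf{306} (1988), 553--578.

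\bibitem{JS} W.B. Johnson, G. Schechtman, On subspaces of $L_1$ with maximal distances to Euclidean spaces, in \emph{Proceedings of Research Workshop on Banach Space Theory (Iowa City, 1981)}, 83--96.

\bibitem{KO} M. Kotowski, M. Oszmaniec, Pretty-good simulation of all quantum measurements by projective measurements, arXiv:2501.09339.

\bibitem{LST} J.K. Lenstra, D.B. Shmoys, \'E. Tardos, Approximation algorithms for scheduling unrelated parallel machines, \emph{Math. Programming} \textbf{46} (1990), 259--271.

\bibitem{PP} A.M. Peralta, H. Pfitzner, Perturbation of $\ell_1$-copies in preduals of JBW$^*$-triples, arXiv:1405.5414.

\bibitem{Pf} H. Pfitzner, Perturbation of $l^1$-copies and measure convergence in preduals of von Neumann algebras, \emph{J. Operator Theory} \textbf{47} (2002), 145--167.

\bibitem{dlS} M. de la Salle, Orthogonalization of positive operator valued measures, arXiv:2103.14126.

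\bibitem{Sin} A.M. Sinclair, The norm of a hermitian element in a Banach algebra, \emph{Proc. Amer. Math. Soc.} \textbf{28} (1971), 446--450.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York, 1979.

\end{thebibliography}

\end{document}
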